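\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ab}{\mathbf{a}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Substitution tilings with prescribed inflation factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frettl\"oh, Garber and Ma\~nibo proved that every real number $\lambda>2$ is the inflation factor of a substitution on a compact alphabet whose tilings yield Delone sets. We give a one-page proof, based on division with remainder, which works for all $\lambda>1$. An elementary averaging argument then gives uniqueness of the tile lengths and strict ergodicity, both for the new substitutions and for the original ones. No spectral theory of positive operators is used.
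\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tile substitution enlarges each tile by a factor $\lambda$ and cuts the result into tiles of the original kinds. Many of the best known aperiodic tilings are made in this way \cite{BG}. If there are finitely many kinds of tiles on the line, then $\lambda$ is an eigenvalue of an integer matrix, and so it is an algebraic integer.

Frettl\"oh, Garber and Ma\~nibo showed that this restriction disappears when the tiles are indexed by a compact space: every $\lambda>2$ occurs \cite[Thm.~1.1]{FGM}. The purpose of this paper is to give a simple proof of their theorem, in the following stronger form. The terms are defined in Section~\ref{sec:alph}.

\begin{thm}\label{thm:main}
Let $\lambda>1$ be real. There is a primitive substitution $\varrho_\lambda$ on an infinite compact alphabet which has a continuous, strictly positive natural length function with inflation factor $\lambda$. Its subshift is non-empty, and each element of the subshift yields a Delone set, with all gaps between $\min\{1,\lambda-1\}$ and $\lambda$.
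\end{thm}

\begin{cor}
Every transcendental number greater than $1$ is the inflation factor of such a substitution.
\end{cor}

The substitutions of \cite{FGM} form a family $\varrho_\ab$, indexed by certain integer sequences $\ab$, and \cite[Thm.~1.3]{FGM} describes their dynamics. The next result recovers that theorem and shows that the new substitutions behave equally well.

\begin{thm}\label{thm:dyn}
Let $\varrho$ be any of the substitutions $\varrho_\lambda$ or $\varrho_\ab$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\varrho$ has exactly one natural length function, up to a constant factor.
\item Both the subshift $(X_\varrho,\sigma)$ and the tiling system $(\Omega_\varrho,\R)$ are minimal and uniquely ergodic.
\item The normalized substitution operator is quasicompact.
\end{enumerate}
\end{thm}

Substitutions on compact alphabets were studied in \cite{DOP,MRW}, and \cite{FGM} answered a question of Ma\~nibo, Rust and Walton about them. The proof in \cite{FGM} starts from the symbolic rule $[i]\mapsto[0]^{a_i}[i-1][i+1]$. It establishes quasicompactness by a coloring argument, writes the tile lengths as double series, proves that these are uniformly continuous, and identifies the inflation factor through the theory of positive operators. A separate selection argument finds $\ab$ for a given $\lambda$.

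We choose the lengths first. Inflate a tile, cut off unit tiles until the remainder has length in $[\lambda-1,\lambda)$, and declare the remainder to be a new tile. Label each tile by its own length and the lengths of all its successive remainders. The length function is then a coordinate projection, so its continuity and positivity need no estimates.

The ingredients have a history. With remainders in $[0,1)$, the procedure is R\'enyi's $\beta$-expansion of $1$ \cite{Ren}, and the rule is the $\beta$-substitution of Thurston \cite{Thu} and Fabre \cite{Fab}. Those remainders may accumulate at $0$, which destroys the Delone property. We therefore move the interval, and so iterate a linear mod one map of the kind studied by Parry \cite{Par}. Lengths serve as labels in \cite[Ex.~5]{Fra}, and the idea of compactifying the alphabet by a shift orbit closure is taken from \cite{FGM}.

For Theorem~\ref{thm:dyn} we use a general criterion, Proposition~\ref{prop:criterion}, whose statement is not new. It follows from a recent theorem of Walton \cite[Thm.~1.2]{Wal} together with \cite[Thms.~3.30 and 4.26]{MRW}. Walton also gives a symbolic proof of unique ergodicity from convergence of the powers of the normalized substitution operator. We prove the criterion directly, by the classical contraction argument of Markov and Doeblin; see \cite{Sen}. It is not needed for Theorem~\ref{thm:main}.

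Section~\ref{sec:alph} fixes the terminology, and Section~\ref{sec:constr} proves Theorem~\ref{thm:main}. Section~\ref{sec:dyn} contains the criterion. In Section~\ref{sec:orig} we find the tile lengths of $\varrho_\ab$ by a short computation and deduce Theorem~\ref{thm:dyn}. An example and some remarks close the paper.

\section{Substitutions on compact alphabets}\label{sec:alph}

\subsection{Words and subshifts}

Our definitions are those of \cite{FGM,MRW}. All \emph{alphabets} $\A$ in this paper are compact metrizable spaces. The spaces of words $\A^+=\bigsqcup_{n\geq1}\A^n$ and $\A^*=\bigsqcup_{n\geq0}\A^n$ carry the disjoint union topology. We write $|w|$ for the number of letters of $w$, and $u\triangleleft w$ if $u$ is a subword of $w$.

A \emph{substitution} is a continuous map $\varrho\colon\A\to\A^+$. Concatenation extends it to a continuous self-map of $\A^*$. The word $\varrho^n(b)$ is the \emph{level-$n$ supertile} of type $b\in\A$. We call $\varrho$ \emph{primitive} if each non-empty open $U\subseteq\A$ admits an $n$ such that all level-$n$ supertiles have a letter in $U$.

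A word is \emph{legal} if it is a limit of subwords of supertiles. The \emph{subshift} $X_\varrho\subseteq\A^\Z$ consists of the sequences whose finite subwords are all legal. It is compact and invariant under the left shift $\sigma$.

\subsection{Tile lengths and tilings}

For a function $\ell$ on $\A$ and a word $w$, let $\ell(w)$ be the sum of $\ell$ over the letters of $w$. Sums over letters always count multiplicities. A continuous function $\ell\colon\A\to(0,\infty)$ is a \emph{natural length function} with \emph{inflation factor} $\lambda>1$ if
\begin{equation}\label{eq:natural}
\ell(\varrho(b))=\lambda\,\ell(b)\qquad\text{for all }b\in\A.
\end{equation}
Suppose that such a function is given, and put $\kappa=\max\ell/\min\ell$. Since $\ell(\varrho^n(b))=\lambda^n\ell(b)$, we have
\begin{equation}\label{eq:growth}
\kappa^{-1}\lambda^n\leq|\varrho^n(b)|\leq\kappa\lambda^n .
\end{equation}
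Thus $\lambda$ is determined by $\varrho$. Moreover, $X_\varrho\neq\varnothing$: center longer and longer supertiles at the origin, extend them arbitrarily to elements of $\A^\Z$, and take an accumulation point.

For $x\in X_\varrho$, define points $p_j$, $j\in\Z$, by $p_0=0$ and $p_{j+1}-p_j=\ell(x_j)$. The intervals $[p_j,p_{j+1}]$, labeled by $x_j$, tile the line. The gaps of the set $\varLambda(x)=\{p_j\mid j\in\Z\}$ lie between $\min\ell>0$ and $\max\ell<\infty$. So $\varLambda(x)$ is uniformly discrete and relatively dense, that is, a \emph{Delone set}.

The translates of these labeled tilings form the \emph{tiling system} $(\Omega_\varrho,\R)$. As in \cite{FGM}, we identify it with the suspension flow over $(X_\varrho,\sigma)$ with roof function $x\mapsto\ell(x_0)$. We use two standard facts about suspensions with a continuous positive roof. Closed invariant sets of the flow correspond bijectively to those of the base. Invariant probability measures do as well, by taking the normalized product with Lebesgue measure; compare \cite{AK}.

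\subsection{The substitution operator}

The \emph{substitution operator} acts on $C(\A)$, with the supremum norm, by $Mg(b)=\sum_{e\triangleleft\varrho(b)}g(e)$, where $e$ runs over letters. As $\|M^n\|=\max_b|\varrho^n(b)|$, Eq.~\eqref{eq:growth} shows that its spectral radius is $\lambda$. The \emph{normalized} operator $T=M/\lambda$ is \emph{quasicompact} if $\|T^n-K\|<1$ for some $n\geq1$ and some compact operator $K$.

\section{The construction and its inflation factor}\label{sec:constr}

\subsection{Pre-substitution}

Fix $\lambda>1$ and put $\ell_0=1$. Given $\ell_n$, let $d_n$ be the unique integer for which
\begin{equation}\label{eq:division}
\ell_{n+1}:=\lambda\ell_n-d_n\in[\lambda-1,\lambda).
\end{equation}
Then $d_0=1$. Every $d_n$ is nonnegative, because for $n\geq1$ we have
\[
d_n=\lambda\ell_n-\ell_{n+1}>\lambda(\lambda-1)-\lambda=(\lambda-1)^2-1>-1 .
\]
All $\ell_n$ lie in the interval $I=[c,\lambda]$, where $c=\min\{1,\lambda-1\}>0$. By Eq.~\eqref{eq:division}, the rule
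\[
[n]\mapsto[0]^{d_n}[n+1]
\]
inflates by $\lambda$ when the letter $[n]$ has length $\ell_n$. Here $[0]^d$ stands for $d$ copies of $[0]$.

\subsection{Compactification}

Write the points of the compact metrizable space $[0,1]\times I^{\N_0}$ as $b=(t;b_0,b_1,\ldots)$, and consider the continuous maps
\[
S(b)=(t/2;b_1,b_2,\ldots),\qquad \ell(b)=b_0,\qquad d(b)=\lambda b_0-b_1 .
\]
We identify the letter $[n]$ with the point $(2^{-n};\ell_n,\ell_{n+1},\ldots)$, and let $\A$ be the closure of $\{[n]\mid n\in\N_0\}$. The coordinate $t$ keeps the letters $[n]$ distinct, so $\A$ is infinite.

We have $S([n])=[n+1]$ and $d([n])=d_n$. By continuity, $S(\A)\subseteq\A$ and $d(\A)\subseteq\N_0$. In particular, $d$ is locally constant on $\A$. Hence
\begin{equation}\label{eq:subst}
\varrho_\lambda(b):=[0]^{d(b)}\,S(b)
\end{equation}
defines a continuous map $\A\to\A^+$, that is, a substitution.

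\begin{lem}\label{lem:zero}
If $\lambda^kc>\lambda$, then $[0]\triangleleft\varrho_\lambda^k(b)$ for all $b\in\A$.
\end{lem}

\begin{proof}
If $d(S^j(b))=0$ for all $0\leq j<k$, then $b_k=\lambda^kb_0>\lambda$, which is impossible. So $[0]\triangleleft\varrho_\lambda^{j+1}(b)$ for some $j<k$. This letter persists under further substitution, since $\varrho_\lambda([0])=[0][1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\ell$ is continuous, takes values in $I$, and satisfies
\[
\ell(\varrho_\lambda(b))=d(b)\cdot1+b_1=\lambda b_0=\lambda\,\ell(b).
\]
So it is a natural length function with inflation factor $\lambda$. As noted in Section~\ref{sec:alph}, the subshift is then non-empty, and every $\varLambda(x)$ is a Delone set with gaps in $I$.

Finally, $[n]\triangleleft\varrho_\lambda^n([0])$. With $k$ as in Lemma~\ref{lem:zero}, it follows that $[n]\triangleleft\varrho_\lambda^{k+n}(b)$ for all $b\in\A$. The letters $[n]$ are dense in $\A$, so $\varrho_\lambda$ is primitive.
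\end{proof}

\section{Dynamical properties}\label{sec:dyn}

We begin with the usual decomposition of legal words. For a substitution $\varrho$, put $L_n=\max_b|\varrho^n(b)|$.

\begin{lem}\label{lem:cut}
For each $n$, every legal word can be written as $u\,\varrho^n(v)\,u'$ with $u,v,u'\in\A^*$ and $|u|,|u'|\leq L_n$. In particular, every $x\in X_\varrho$ contains a level-$n$ supertile.
\end{lem}

\begin{proof}
A supertile of level at least $n$ is a concatenation of level-$n$ supertiles, and one of lower level has at most $L_n$ letters. So every subword of a supertile has the stated form. This passes to limits: along a convergent sequence of words, $|u|$, $|v|$ and $|u'|$ are bounded, so the triples $(u,v,u')$ have a convergent subsequence.
\end{proof}

Primitivity alone does not give unique ergodicity over a compact alphabet \cite{DOP}. The additional hypothesis on the letter $o$ below is called a \emph{weak coincidence} in \cite{Wal}.

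\begin{prop}\label{prop:criterion}
Let $\varrho$ be a primitive substitution with a natural length function $\ell$ and inflation factor $\lambda>1$. Suppose that, for some $k\geq1$, one letter $o$ occurs in all level-$k$ supertiles. Then statements {\rm(i)--(iii)} of Theorem~\ref{thm:dyn} hold for $\varrho$.
\end{prop}

\begin{proof}
For $g\in C(\A)$, put $\osc g=\max g-\min g$ and
\[
Pg(b)=\sum_{e\,\triangleleft\,\varrho^k(b)}\frac{\ell(e)}{\lambda^k\ell(b)}\,g(e).
\]
By Eq.~\eqref{eq:natural}, this is a weighted average of values of $g$. The value $g(o)$ has weight at least $\delta:=\ell(o)/(\lambda^k\max\ell)\in(0,1)$. Hence $Pg(b)-\delta g(o)$ lies between $(1-\delta)\min g$ and $(1-\delta)\max g$ for every $b$, and
\begin{equation}\label{eq:contract}
\osc Pg\leq(1-\delta)\osc g .
\end{equation}

\emph{Uniqueness of lengths.} Let $\ell'$ be another natural length function. By Eq.~\eqref{eq:growth}, its inflation factor is also $\lambda$. So $P(\ell'/\ell)=\ell'/\ell$, and Eq.~\eqref{eq:contract} forces $\ell'/\ell$ to be constant.

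\emph{Quasicompactness.} We have $T^{kn}g=\ell\cdot P^n(g/\ell)$. The operator $K_ng:=\bigl(P^n(g/\ell)\bigr)(o)\cdot\ell$ is bounded and has rank one. Eq.~\eqref{eq:contract} gives $\|T^{kn}-K_n\|\leq2\kappa(1-\delta)^n$, which is less than $1$ for large $n$.

\emph{Minimality.} Let $V\subseteq\A^q$ be an open set containing a legal word. For some $m$, the open set of letters $b$ for which $\varrho^m(b)$ has a subword in $V$ is non-empty. By primitivity, there is a level at which all supertiles have a subword in $V$. By Lemma~\ref{lem:cut}, every $x\in X_\varrho$ has such a subword too. Thus all orbits are dense.

\emph{Unique ergodicity.} Fix $q\geq1$ and $f\in C(\A^q)$. For a word $w$, let $F(w)$ be the sum of $f$ over all occurrences of $q$-letter subwords in $w$. At most $q-1$ occurrences cross a given cut. So, with $B=q\|f\|$, any words $w_1,\ldots,w_m$ satisfy
\begin{equation}\label{eq:additive}
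\Bigl|F(w_1\cdots w_m)-\sum_{i=1}^mF(w_i)\Bigr|\leq Bm .
\end{equation}
Consider the averages over supertiles,
\[
g_n(b)=\frac{F(\varrho^n(b))}{\lambda^n\ell(b)} .
\]
They are continuous, and $|g_n|\leq\|f\|/\min\ell$. The word $\varrho^{n+k}(b)$ is the concatenation of the words $\varrho^n(e)$, where $e$ runs over the at most $L_k$ letters of $\varrho^k(b)$. Hence Eq.~\eqref{eq:additive} gives $\|g_{n+k}-Pg_n\|=O(\lambda^{-n})$, and Eq.~\eqref{eq:contract} yields
\[
\osc g_{n+k}\leq(1-\delta)\osc g_n+O(\lambda^{-n}).
\]
Taking the upper limit on both sides shows that $\osc g_n\to0$.

Given $\varepsilon>0$, fix $n$ with $\osc g_n+B/(\lambda^n\min\ell)\leq\varepsilon$, and put $\gamma=g_n(o)$. Every level-$n$ supertile $s$ then satisfies $|F(s)-\gamma\ell(s)|+B\leq\varepsilon\ell(s)$. Cut a legal word $w$ as in Lemma~\ref{lem:cut} and add these inequalities over its supertiles. By Eq.~\eqref{eq:additive},
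\[
|F(w)-\gamma\ell(w)|\leq\varepsilon\ell(w)+D ,
\]
where the constant $D$ accounts for the two end pieces and does not depend on $w$.

Let $\nu$ be an invariant probability measure on $X_\varrho$; one exists by compactness. Write $\nu(f)$ and $\nu(\ell)$ for the integrals of $f(x_0\cdots x_{q-1})$ and $\ell(x_0)$. Take $w=x_0\cdots x_{N-1}$ above, integrate, divide by $N\nu(\ell)$, and let $N\to\infty$. This gives
\[
|\nu(f)/\nu(\ell)-\gamma|\leq\varepsilon .
\]
Since $\gamma$ does not depend on $\nu$ and $\varepsilon$ is arbitrary, the ratio $\nu(f)/\nu(\ell)$ is the same for all $\nu$. The case $f=1$ shows that $\nu(\ell)$ is the same for all $\nu$, and hence so is $\nu(f)$. By the Stone--Weierstrass theorem, these functions $f$ and their shifts are dense in $C(X_\varrho)$. So $\nu$ is unique.

Minimality and unique ergodicity pass to the suspension $(\Omega_\varrho,\R)$.
\end{proof}

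\begin{rem}
The substitution $\varrho_\lambda$ is also \emph{recognizable}: for each $n$, every element $x$ of its subshift splits into level-$n$ supertiles in exactly one way. For existence, apply Lemma~\ref{lem:cut} to $x_{-N}\cdots x_N$, and pass to a subsequence along which the sets of cuts converge in $\{0,1\}^\Z$. For uniqueness, note that $S(b)\neq[0]$ for all $b$. So the level-$1$ cuts of any bi-infinite word must lie exactly after the letters other than $[0]$. Each piece determines its type $b$, since $S(b)$ determines $t,b_1,b_2,\ldots$, and $b_0=(d(b)+b_1)/\lambda$. Now apply the same argument to the word of types, and continue by induction.
\end{rem}

\section{Tile lengths for the original family}\label{sec:orig}

We recall the definition of $\varrho_\ab$ from \cite[Sec.~3]{FGM}. Let $\ab=(a_i)_{i\geq0}$ be a bounded sequence of nonnegative integers. Assume that $a_0\neq0$ and that, for some $C$, no $C+1$ consecutive terms vanish. In the full shift $\mathcal S=\{*,0,1,\ldots,\max\ab\}^\Z$, let $[0]$ be the sequence with $a_j$ at each position $j\geq0$ and $*$ at each negative position. Put $[i]=\sigma^i[0]$, and let $\A_\ab$ be the closure of $\{[i]\mid i\in\N_0\}$. The substitution is
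\[
\varrho_\ab([0])=[0]^{a_0}[1],\qquad
\varrho_\ab(b)=[0]^{b_0}\,(\sigma^{-1}b)\,(\sigma b)\quad\text{for }b\neq[0].
\]
The letter $[0]$ is isolated, being the only one with $*$ at position $-1$. The other letters form the closure of $\{[i]\mid i\geq1\}$, which $\sigma^{\pm1}$ maps into $\A_\ab$. Also $b_0\neq*$ on $\A_\ab$. So $\varrho_\ab$ is well defined and continuous.

As $\mu$ runs through $(0,1)$, the sum $\sum_{i\geq0}a_i\mu^{i+1}$ increases continuously from $0$ to $\infty$. Fix the value of $\mu$ with
\begin{equation}\label{eq:mu}
\sum_{i\geq0}a_i\mu^{i+1}=1 .
\end{equation}
The tile lengths found in \cite[Sec.~4]{FGM} become a single series once the symbol $*$ is given a suitable numerical value.

\begin{prop}\label{prop:orig}
The substitution $\varrho_\ab$ is primitive, and $[0]$ occurs in all its supertiles of level $C+1$. If $*$ is read as the number $\mu-1$, then
\[
\ell(b)=\frac{1}{\mu^{-1}-\mu}\sum_{j\in\Z}b_j\,\mu^{|j|}
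\]
is a natural length function with inflation factor $\lambda=\mu+\mu^{-1}$.
\end{prop}

\begin{proof}
For each $b\in\A_\ab$, some $b_j$ with $0\leq j\leq C$ is a positive integer, as this closed condition holds for all $[i]$. Since $\sigma^jb\triangleleft\varrho_\ab^j(b)$, the letter $[0]$ occurs in $\varrho_\ab^{j+1}(b)$. It persists up to level $C+1$ because $a_0\neq0$. Hence $[i]\triangleleft\varrho_\ab^{C+1+i}(b)$ for all $i$ and $b$, which gives primitivity.

The series converges uniformly, so $\ell$ is continuous on all of $\mathcal S$. The number $\lambda\mu^{|j|}-\mu^{|j+1|}-\mu^{|j-1|}$ equals $\mu^{-1}-\mu$ for $j=0$ and vanishes otherwise. Therefore
\[
\lambda\,\ell(b)=b_0+\ell(\sigma^{-1}b)+\ell(\sigma b)\qquad\text{for all }b\in\mathcal S .
\]
For $b=\sigma^i[0]$ with $i\geq-1$, the entries $*$ contribute $-\mu^{i+1}$ to the series. By Eq.~\eqref{eq:mu}, this gives $\ell([0])=1$ and $\ell(\sigma^{-1}[0])=0$. So the last display is Eq.~\eqref{eq:natural} for every letter of $\A_\ab$, including $[0]$.

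It remains to check positivity. Using Eq.~\eqref{eq:mu} again, we find
\[
(\mu^{-1}-\mu)\,\ell([i])=\sum_{m\geq0}a_m\bigl(\mu^{|m-i|}-\mu^{m+i+2}\bigr)\geq0 .
\]
By density, $\ell\geq0$ on $\A_\ab$. Then $\lambda^{C+1}\ell(b)=\ell(\varrho_\ab^{C+1}(b))\geq\ell([0])=1$ for all $b\in\A_\ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Apply Proposition~\ref{prop:criterion} with $o=[0]$. Its hypotheses hold for $\varrho_\lambda$ by Theorem~\ref{thm:main} and Lemma~\ref{lem:zero}, and for $\varrho_\ab$ by Proposition~\ref{prop:orig}.
\end{proof}

\begin{rem}
We also recover the fact that every $\lambda>2$ occurs within the family $\varrho_\ab$. Write $\lambda=\mu+\mu^{-1}$ with $0<\mu<1$, run the recursion \eqref{eq:division} with $\mu^{-1}$ in place of $\lambda$, and set $a_i=d_i$. This sequence is bounded and starts with $1$. Its runs of zeros are bounded by the proof of Lemma~\ref{lem:zero}. Finally, $d_i\mu^{i+1}=\ell_i\mu^i-\ell_{i+1}\mu^{i+1}$, so Eq.~\eqref{eq:mu} follows by telescoping.
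\end{rem}

\section{Example with inflation factor $\pi$}\label{sec:example}

The recursion \eqref{eq:division} is explicit, since $d_n=\lfloor\lambda(\ell_n-1)\rfloor+1$. For $\lambda=\pi$, the substitution begins
\[
[0]\mapsto[0][1],\qquad[1]\mapsto[0]^4[2],\qquad[2]\mapsto[0]^6[3],\qquad[3]\mapsto[0]^5[4],
\]
and the first tile lengths are
\[
\ell_0=1,\qquad\ell_1=\pi-1,\qquad\ell_2=\pi^2-\pi-4,\qquad\ell_3=\pi^3-\pi^2-4\pi-6 .
\]
Here the transcendental factor is prescribed and the rule is computed from it. In the Thue--Morse example of \cite[Sec.~6]{FGM}, the rule is prescribed, and the transcendence of the factor comes from a theorem of Mahler.

\section{Concluding remarks}\label{sec:remarks}

The range $\lambda>1$ in Theorem~\ref{thm:main} cannot be enlarged. If Eq.~\eqref{eq:natural} held with $\lambda\leq1$ and a continuous positive $\ell$, then Eq.~\eqref{eq:growth} would bound the number of letters in all supertiles, and the subshift would be empty.

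By Lemmas~\ref{lem:zero} and~\ref{lem:cut}, every element $x$ of the subshift of $\varrho_\lambda$ contains all the letters $[n]$, so it is not periodic. Moreover, $\ell_n$ is the value at $\lambda$ of a monic integer polynomial of degree $n$. Unless $\lambda$ is an algebraic integer, the lengths $\ell_n$ are therefore pairwise distinct. Each Delone set $\varLambda(x)$ then has infinitely many different gaps, and it is non-periodic even without labels.

\end{document}
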